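\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cF}{\mathfrak{F}}
\newcommand{\cG}{\mathfrak{G}}
\newcommand{\rexp}{\mathfrak{r}}

\begin{document}

\title[A Short Proof of the Mingo--Speicher Bound]
{A Short Proof of the Mingo--Speicher Bound for Graphs of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mingo and Speicher found the optimal bound, in terms of operator
norms, for a sum of products of matrix entries indexed by a graph. We
prove their theorem by a single induction on the number of edges,
using only the Cauchy--Schwarz inequality and elementary properties of
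the operator norm. The proof covers rectangular matrices and gives the
best constant for every choice of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the size of the graph sum
\begin{equation}\label{eq:sum}
S_G(N):=\sum_{i:V\to[N]}\ \prod_{e\in E}
t^{(e)}_{i_{t(e)},i_{s(e)}}.
\end{equation}
Here $[N]=\{1,\dots,N\}$, and $G=(V,E)$ is a finite directed graph in
which loops and multiple edges are allowed. The edge $e$ runs from
$s(e)$ to $t(e)$ and carries a complex $N\times N$ matrix
$T_e=(t^{(e)}_{jk})$. Any sum of products
$t^{(1)}_{j_1j_2}\cdots t^{(m)}_{j_{2m-1}j_{2m}}$ in which the indices
must agree on the blocks of a partition has this form, with the blocks
as vertices.

One asks for the smallest constant $C$ such that
$|S_G(N)|\le C\prod_e\|T_e\|$, where $\|\cdot\|$ is the operator norm.
The question comes from moment calculations for random matrices, and
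goes back to Yin and Krishnaiah \cite{YK} and Bai \cite{B}. The book
of Bai and Silverstein \cite{BS} gives $C=N$ for two-edge connected
graphs, and Mingo and Speicher \cite{MS} found the answer for all
graphs. Recent applications appear in \cite{GJKP,Y}. There are related
bounds for other matrix norms \cite[\S7.4]{BCC} and for tensors
\cite{CY}.

The answer is expressed in the following terms.

\begin{notation}
1) Paths, distances and connectedness always refer to the underlying
undirected graph. An edge is a \emph{cutting edge} if deleting it
increases the number of connected components. The connected components
which remain after all cutting edges have been deleted are the
\emph{two-edge connected components} of $G$.

2) Contracting each two-edge connected component to a point gives a
forest $\cF(G)$, whose edges are the cutting edges of $G$. A
\emph{leaf} $\cl$ of $\cF(G)$ is a vertex of degree at most one. We
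put $\rexp(\cl)=1$ if the degree is zero and $\rexp(\cl)=\frac12$ if
it is one. The sum of $\rexp(\cl)$ over all leaves is denoted by
$\rexp(G)$.
\end{notation}

\begin{theorem}[{Mingo and Speicher \cite[Theorem 6]{MS}}]
\label{thm:square}
$1)$ For every $G$ and all $N\times N$ matrices $T_e$,
\[
|S_G(N)|\le N^{\rexp(G)}\prod_{e\in E}\|T_e\|.
\]

$2)$ For every $G$ and $N$, the value $S_G(N)=N^{\rexp(G)}$ is
attained by matrices of norm one.
\end{theorem}

The proof of the upper bound in \cite{MS}, which is the only one we
know for general $G$, has three stages. First, an acyclic
``input-output'' graph is subdivided and arranged in levels, and the
operator it defines is factored into tensor products of edge matrices
and partial isometries. Second, a two-edge connected graph is brought
into input-output form by a construction from \cite{BS}, which adds
paths one at a time, reverses edges and splits vertices. Third, these
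modified components are joined along $\cF(G)$. A recent estimate for
tensor networks \cite{CCW} proceeds in a similar way, by ordering the
vertices and treating cut vertices separately.

We replace all three stages by one induction. It needs no orientation
of the graph and no auxiliary vertices or edges, and it does not treat
two-edge connected graphs separately. The idea can be seen on the
complete graph with four vertices.

\begin{example}\label{ex:K4}
Take six matrices of norm at most one and let
\[
S=\sum_{i,j,k,l=1}^N a_{ij}b_{jk}c_{jl}d_{kl}p_{ki}q_{li}.
\]
Starting with $f_0(i)=1$, we absorb the matrices one after another:
\begin{align*}
f_1(i,j)&=f_0(i)\,a_{ij}, &
f_2(i,j,k)&=f_1(i,j)\,b_{jk},\\
f_3(i,k,l)&=\sum_j f_2(i,j,k)\,c_{jl}, &
f_4(i,k,l)&=f_3(i,k,l)\,d_{kl},\\
f_5(i,l)&=\sum_k f_4(i,k,l)\,p_{ki}, &
f_6(i)&=\sum_l f_5(i,l)\,q_{li}.
\end{align*}
None of these steps increases the $\ell^2$ norm (see \eqref{eq:one}
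and \eqref{eq:two} below). Hence
\[
|S|=\Bigl|\sum_i f_6(i)\Bigr|\le\sqrt N\,\|f_6\|_2
\le\sqrt N\,\|f_0\|_2=N.
\]
\end{example}

In general, call a vertex marked if its index is a variable of the
current function. We may absorb any edge at a marked vertex, and if it
is the last edge there, we may sum over the index of that vertex at
the same time. What has to be shown is that these steps can be
continued until a single vertex is left. It turns out to be enough to
fix a root and always work at a marked vertex which is farthest from
the root in the remaining graph.

Summing out one index at a time is of course a standard device, and
our way of postponing cutting edges is reminiscent of Fleury's
algorithm for Euler trails \cite{F}. Two ingredients are taken from
\cite{MS}. One is the choice of a vertex in each leaf, where a
constant vector produces the power of $N$ through the Cauchy--Schwarz
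inequality. The other is the use of identity and rank one matrices to
show optimality.

Section \ref{sect:rect} states the theorem for rectangular matrices,
which is the form in which we prove it. Section \ref{sect:marked}
contains the induction. The upper bound is read off from it in Section
\ref{sect:general}, and Section \ref{sect:opt} gives the extremal
matrices.

\section{The Theorem for Rectangular Matrices}\label{sect:rect}

We now let the range of an index depend on its vertex.

\begin{definition}
A \emph{graph of matrices} $\cG$ is a finite directed graph $G=(V,E)$
together with an integer $N_v\ge1$ for each vertex $v$ and a complex
$N_{t(e)}\times N_{s(e)}$ matrix $T_e=(t^{(e)}_{jk})$ for each edge
$e$. For $A\subset V$ we put $I_A:=\prod_{v\in A}[N_v]$, and we write
$i_A=(i_v)_{v\in A}$. The \emph{graph sum} of $\cG$ is
\[
S(\cG):=\sum_{i\in I_V}\ \prod_{e\in E}t^{(e)}_{i_{t(e)},i_{s(e)}}.
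\]
For a two-edge connected component $\cc$ of $G$ we put
$n_\cc:=\min_{v\in\cc}N_v$.
\end{definition}

\begin{theorem}\label{thm:rect}
$1)$ Every graph of matrices satisfies
\begin{equation}\label{eq:rect}
|S(\cG)|\le\prod_{\text{\rm $\cl$ leaf of $\cF(G)$}}
n_\cl^{\rexp(\cl)}\cdot\prod_{e\in E}\|T_e\|.
\end{equation}

$2)$ For every $G$ and all dimensions $N_v$ there are matrices of norm
one for which $S(\cG)=\prod_\cl n_\cl^{\rexp(\cl)}$.
\end{theorem}

Theorem \ref{thm:square} is the case where all $N_v$ equal $N$. Part 1
also implies \cite[Theorem 9]{MS}, where the largest dimension in each
leaf appears in place of the smallest. (The argument given there would
allow the smallest as well.)

\section{Estimate for Marked Graphs}\label{sect:marked}

The following condition on the marked vertices is all that the
induction has to maintain.

\begin{definition}
Let $G$ be a connected graph with a distinguished vertex $\rho$, the
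\emph{root}. A set $U\subset V\setminus\{\rho\}$ is \emph{pendant} if
exactly one edge joins $U$ to $V\setminus U$. A set $A\subset V$ is
\emph{admissible} if it is non-empty and meets every pendant set. We
call the elements of $A$ \emph{marked}; the root may be one of them.
\end{definition}

For a function $f$ on a finite set we write $\|f\|_2^2=\sum_x|f(x)|^2$.

\begin{theorem}\label{thm:marked}
Let $\cG$ be a graph of matrices whose graph $G$ is connected, with
root $\rho$, and let $A$ be admissible. Then, for all $f:I_A\to\C$ and
$g:[N_\rho]\to\C$,
\begin{equation}\label{eq:marked}
\Bigl|\sum_{i\in I_V}f(i_A)\,g(i_\rho)
\prod_{e\in E}t^{(e)}_{i_{t(e)},i_{s(e)}}\Bigr|
\le\|f\|_2\,\|g\|_2\prod_{e\in E}\|T_e\|.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on the number of edges. If there are none, then
$V=A=\{\rho\}$ and \eqref{eq:marked} is the Cauchy--Schwarz
inequality.

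Otherwise, let $v$ be a marked vertex at the greatest distance from
$\rho$, and let $P$ be a shortest path from $\rho$ to $v$. We shall
absorb an edge $e$ at $v$ into $f$. Once $e$ is chosen, we call its
other end $w$ (so $w=v$ for a loop) and write its factor in
\eqref{eq:marked} as $\tau(i_v,i_w)$. The matrix $\tau$ is $T_e$ or
its transpose, so both $\tau$ and its transpose have norm $\|T_e\|$.

\medskip\noindent
\emph{Case 1: some edge $e$ at $v$ is not on $P$.}
Let $G'$ be $G$ with $e$ deleted. Then $G'$ is connected. Indeed, if
it were not, the vertices of the component not containing $P$ would
form a pendant set of $G$, so one of them would be marked. Every path
from $\rho$ to that vertex would use $e$, and hence pass through $v$
first, contrary to the choice of $v$. Put
\[
A':=A\cup\{w\},\qquad f'(i_{A'}):=f(i_A)\,\tau(i_v,i_w).
\]
Each row of $\tau$ has $\ell^2$ norm at most $\|T_e\|$, so
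\begin{equation}\label{eq:one}
\|f'\|_2^2\le\sum_{i_A}\ \sum_{y=1}^{N_w}
\bigl|f(i_A)\,\tau(i_v,y)\bigr|^2\le\|T_e\|^2\,\|f\|_2^2.
\end{equation}
The first inequality is an equality if $w\notin A$. If $w\in A$, it
holds because $\|f'\|_2^2$ consists of just the terms with $y=i_w$.

\medskip\noindent
\emph{Case 2: every edge at $v$ is on $P$.}
Since $G$ is connected and has an edge, there is an edge at $v$. Hence
$v\ne\rho$, and the last edge $e$ of $P$ is the only edge at $v$. Let
$G'$ be the connected graph obtained by deleting $v$ and $e$, and put
\[
A':=(A\setminus\{v\})\cup\{w\},\qquad
f'(i_{A'}):=\sum_{i_v=1}^{N_v}f(i_A)\,\tau(i_v,i_w).
\]
Then
\begin{equation}\label{eq:two}
\|f'\|_2^2\le\sum_{i_{A\setminus\{v\}}}\ \sum_{y=1}^{N_w}
\Bigl|\sum_{i_v=1}^{N_v}f(i_A)\,\tau(i_v,y)\Bigr|^2
\le\|T_e\|^2\,\|f\|_2^2.
\end{equation}
The first inequality holds for the same reason as in \eqref{eq:one}.
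The second is the definition of the operator norm, applied for each
fixed $i_{A\setminus\{v\}}$.

\medskip
In both cases $A'$ is admissible in $G'$. It contains $w$, so it is
non-empty. Let $U$ be pendant in $G'$. If $U$ contains an end of $e$,
then it meets $A'$, because every end of $e$ which remains in $G'$
lies in $A'$. If not, then $U$ is pendant in $G$ too and $v\notin U$,
so $U$ meets $A\setminus\{v\}\subset A'$.

By the definition of $f'$, the sum in \eqref{eq:marked} is unchanged
when $(G,A,f)$ is replaced by $(G',A',f')$. The induction hypothesis
for $G'$, together with $\|f'\|_2\le\|T_e\|\,\|f\|_2$, now gives
\eqref{eq:marked}.
\end{proof}

\section{Proof of the General Bound}\label{sect:general}

We deduce part 1 of Theorem \ref{thm:rect} by applying Theorem
\ref{thm:marked} with $f=1$ and $g=1$. Both sides of \eqref{eq:rect}
factor over the connected components of $G$, so we may suppose that
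$G$ is connected. Then $\cF(G)$ is a tree. In each leaf $\cl$ choose a
vertex $v_\cl$ with $N_{v_\cl}=n_\cl$, and take one of these vertices
as the root $\rho$.

If the tree has a single vertex $\cl$, then $G$ has no cutting edge
and thus no pendant set. So $A=\{\rho\}$ is admissible, and
$\|f\|_2\|g\|_2=n_\cl$, as required.

Otherwise the tree has at least two leaves, and we let $A$ consist of
the $v_\cl$ different from $\rho$. A pendant set is the side of a
cutting edge which does not contain $\rho$. Since each side of an edge
in a finite tree contains a leaf of that tree, $A$ is admissible. Now
$\|f\|_2\|g\|_2=\prod_\cl n_\cl^{1/2}$, and \eqref{eq:rect} follows
again. \qed

\section{Proof of Optimality}\label{sect:opt}

For part 2 of Theorem \ref{thm:rect} we adapt the construction of
\cite[\S5]{MS} to unequal dimensions. For each two-edge connected
component $\cc$ define a sequence $u_\cc$ as follows. If $\cc$ is a
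leaf, let $u_\cc(j)=n_\cc^{-1/2}$ for $1\le j\le n_\cc$ and
$u_\cc(j)=0$ for $j>n_\cc$. If $\cc$ is not a leaf, let
$u_\cc(j)=\delta_{j1}$. Either way, $u_\cc$ restricts to a unit vector
in $\C^{N_v}$ for every $v\in\cc$. Put
\[
t^{(e)}_{jk}:=
\begin{cases}
u_{\cc'}(j)\,u_\cc(k),&
\text{if $e$ is a cutting edge from $\cc$ to $\cc'$,}\\
\delta_{jk},&\text{if $e$ is not a cutting edge.}
\end{cases}
\]
All these matrices have norm one. Those of the second kind force the
indices in each component $\cc$ to take a common value $j\in[n_\cc]$,
and each cutting edge at $\cc$ then contributes a factor $u_\cc(j)$.
Writing $d(\cc)$ for the degree of $\cc$ in $\cF(G)$, we obtain
\[
S(\cG)=\prod_\cc\ \sum_{j=1}^{n_\cc}u_\cc(j)^{d(\cc)}.
\]
The factor belonging to $\cc$ equals $n_\cc$ if $d(\cc)=0$, equals
$n_\cc^{1/2}$ if $d(\cc)=1$, and equals $1$ otherwise. Therefore
$S(\cG)=\prod_\cl n_\cl^{\rexp(\cl)}$. This completes the proof of
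Theorem \ref{thm:rect}, and with it that of Theorem \ref{thm:square}.
\qed

\end{document}
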